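\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\title{A Minimax Extension of Lenstra's Theorem and\\
Mixed Equilibria of Integer Programming Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mixed strategies in integer programming games, whose actions are the integer points of polytopes. Suppose that one player of a zero-sum game has $d$ variables and a payoff that is concave in them, and that best responses of the opponent are available from an oracle. We compute the exact value and optimal mixed strategies of both players in deterministic time $\psi(d)$ times a polynomial of fixed degree in the input length. This extends Lenstra's theorem from optimization to minimax problems. In fixed dimension the same method yields mixed threat points, optimal coarse correlated equilibria, and exact Nash equilibria of concave zero-sum polymatrix games with any number of players. For payoffs that are differences of piecewise linear convex functions, the boundary is sharp: zero-sum games in fixed dimension are solvable in polynomial time with one convex piece, and are EXP-complete with two.
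\end{abstract}

\section{Introduction}

In this paper we give polynomial-time algorithms for exact mixed equilibria of integer programming games, and we determine where such algorithms cease to exist. These games were introduced by \citet{KRQ}. They considered payoffs that are differences of piecewise linear convex (DPLC) functions, and used rational generating functions to count and enumerate the \emph{pure} Nash equilibria when the dimension and the number of convex pieces are fixed. Pure equilibria often fail to exist, however, and a player's guarantee against an adversary can usually be improved by randomizing. That paper computes the threat point only for pure strategies, and it names other payoffs, other solution concepts and threat points of repeated games as directions for research.

The basic question is whether the theorem of \citet{Lenstra} on integer programming in fixed dimension has a counterpart for mixed strategies. The difficulty is already present in zero-sum games. The minimax linear program has exponentially many rows and columns, and even the payoff $-|x-y|$ on $\{0,\dots,N\}^2$ has a matrix of full rank.

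Earlier methods do not overcome this difficulty. Strategy generation for integer programming games \citep{CLP,CDLS} and column generation for randomized robust optimization \citep{DS} come without polynomial bounds. The ellipsoid method solves games that are bilinear in polynomially many coordinates \citep{Blotto,FP}. Multiplicative weights, as in \citet{HLP}, take time polynomial in $1/\epsilon$ to reach error $\epsilon$. Some structure is needed. With best-response oracles alone, an $N\times N$ game requires time of order $\sqrt N$, up to logarithmic factors \citep{HK}, and the value of a game given by a circuit is EXP-complete \citep{FKS}.

Our main result is that concavity for \emph{one} player suffices. Let $P\subset\R^d$ be a rational polytope, let $Y$ be any finite set, and let $u(x,y)$ be concave in $x$. Given supergradients of $u$ and best responses in $Y$, we solve
\[
\max_{\sigma\in\Delta(P\cap\Z^d)}\ \min_{y\in Y}\ \sum_x\sigma(x)\,u(x,y)
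\]
exactly in time $\psi(d)\varphi^{O(1)}$. Here $\Delta(\cdot)$ denotes the set of probability distributions, $\varphi$ is the input length, and $\psi$ is a computable function. The case $|Y|=1$ is convex integer programming. We are not aware of an earlier polynomial-time algorithm for the general problem, even for concave piecewise linear payoffs in fixed dimension.

The contributions are as follows.
\begin{itemize}
\item A general reduction (Theorem~\ref{thm:main}). Whatever can be guaranteed against every small set of actions of a concave player can be guaranteed against all of them, by an efficiently computable strategy.
\item Exact algorithms for zero-sum games (Corollaries~\ref{cor:zero}--\ref{cor:dplc}), threat points and coarse correlated equilibria (Section~\ref{s:related}). In Corollary~\ref{cor:dplc} the opponent's dimension need not be fixed. In Theorem~\ref{thm:many} the number of players need not be fixed.
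\item A matching lower bound (Theorem~\ref{thm:hard}). With two convex pieces the value is EXP-complete in total dimension four. With a bounded number of pieces it is EXP-complete even for one variable per player. In these games pure equilibria can be found in polynomial time and mixed equilibria provably cannot.
\end{itemize}

Two ideas drive the algorithm.
\begin{itemize}
\item The concave player has an optimal strategy with at most $2^d$ actions. Solving a small subgame either finds the value or exposes a convex set containing one of these hidden actions. We search for them by the reweighting method of \citet{Clarkson} and \citet{BG}. To keep the exposed sets light, we adapt the greedy construction of weak nets of \citet{ABFK}. For the existence of such nets in lattices, see \citet{AKMM} and \citet{BM}.
\item Remembering all exposed sets would put $d$ into the exponent of the running time. We keep only polylogarithmically many, using the merge-and-reduce technique of \citet{Matousek} in the streaming form of \citet{BCEG}.
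\end{itemize}

Section~\ref{s:games} defines the games and Section~\ref{s:tools} collects the geometric tools. Section~\ref{s:main} proves the main result. Section~\ref{s:related} applies it to games that need not be two-player zero-sum games, and Section~\ref{s:hard} proves the lower bound.

\section{Integer Programming Games with Concave Payoffs}\label{s:games}

\begin{definition}[Integer programming game]
Each player $i\in\{1,\dots,n\}$ has a nonempty action set $S_i=P_i\cap\Z^{d_i}$, where $P_i$ is a rational polytope given by inequalities, and a payoff $u_i:S\to\Z$ on $S=\prod_iS_i$. The payoff is \emph{DPLC} if it is given as
\[
u_i(s)=\max_{k\in K_i}f_{ik}(s)-\max_{l\in L_i}g_{il}(s)
\]
with affine functions $f_{ik}$ (the \emph{convex pieces}) and $g_{il}$ having integer coefficients. It is \emph{separated} if every $f_{ik}$ depends on $s_i$ alone.
\end{definition}

A payoff with one convex piece can be written in separated form, by absorbing that piece into the $g_{il}$. The Cournot game with fixed production costs of \citet{KRQ} is also separated, since its convex pieces describe each firm's own fixed costs.

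The next definition covers separated payoffs and nonlinear concave payoffs together.

\begin{definition}[Blockwise concave function]
A \emph{block set} is a nonempty set
\[
A=\{(j,x):1\le j\le m,\ x\in A_j\},\qquad A_j=P_j\cap\Z^d,
\]
where the $P_j\subseteq[-B,B]^d$ are rational polytopes and $B,d\ge1$. A function $F:A\to\Q$ is \emph{blockwise concave} if every $(j,x)\in A$ has a \emph{supergradient} $\xi\in\Q^d$, meaning that
\[
F(j,x')\le F(j,x)+\xi\cdot(x'-x)\qquad\text{for all }x'\in A_j .
\]
A \emph{first-order oracle} returns $F(j,x)$ and such a $\xi$.
\end{definition}

Nonnegative combinations of blockwise concave functions are blockwise concave, and their supergradients combine in the same way. Blocks of smaller dimension are padded with zero coordinates.

We consider functions $u:A\times Y\to\Z$, with $Y$ finite, such that every $u(\cdot,y)$ is blockwise concave. We extend $u$ to distributions by taking expectations. Distributions are written as lists of the points in their support, with rational probabilities. The \emph{value} of the zero-sum game $u$ is
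\[
\val=\max_{\sigma\in\Delta(A)}\min_{y\in Y}u(\sigma,y)=\min_{\tau\in\Delta(Y)}\max_{a\in A}u(a,\tau).
\]

Let $\varphi$ be a given bound on the encoding lengths of the block set, of each element of $Y$, and of each oracle answer. An algorithm runs in \emph{Lenstra time} if it is deterministic and takes at most
\[
(2m)^{\psi(d)}\,\varphi^{O(1)}
\]
steps, counting each oracle call as one step. Throughout, $\psi$ denotes a computable function that may change between occurrences, and constants in $O(\cdot)$ are absolute. For one block this is a bound $\psi(d)\varphi^{O(1)}$. For fixed $d$ it is polynomial in $m$ and $\varphi$.

\begin{example}[Three different guarantees]\label{ex}
Let $x,y\in\{0,1\}$ and $u(x,y)=\min\{2,\ 3(x+y),\ 6-3(x+y)\}$. The maximizer can guarantee $0$ with a pure strategy and $1$ with a mixed strategy. If $x$ could be fractional, the guarantee would be $3/2$. So neither the pure problem nor the continuous relaxation gives the value.
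\end{example}

\section{Introduction to the geometric tools}\label{s:tools}

We use four known results.

\begin{theorem}[Integer Helly Theorem; \citealp{Doignon}]
If every $2^d$ or fewer members of a finite family of convex sets in $\R^d$ have a common integer point, then the whole family does.
\end{theorem}

\begin{theorem}[Rounding Theorem; \citealp{Lenstra,LLL,GLS}]
Put $\rho=2d^2$ and $\theta=2^{d^2}$. Given a full-dimensional rational polytope $P\subset\R^d$, one can compute in polynomial time a rational point $p$, a Euclidean norm $\|\cdot\|$ with rational Gram matrix, and a basis $e_1,\dots,e_d$ of $\Z^d$ such that:
\begin{enumerate}
\item[(i)] $\{x:\|x-p\|\le1\}\subseteq P\subseteq\{x:\|x-p\|\le\rho\}$;
\item[(ii)] $|t_i|\,\|e_i\|\le\theta\,\|\sum_jt_je_j\|$ for all $t\in\R^d$ and all $i$.
\end{enumerate}
\end{theorem}

Part (i) is ellipsoidal rounding. Part (ii) follows from the bound on the orthogonality defect of an LLL-reduced basis.

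\begin{theorem}[Separation Theorem; {\citealp[Chapter 6]{GLS}}]
A linear program given by a separation oracle can be solved exactly in time polynomial in the number of variables, the length of the objective, and a bound on the length of each constraint. If the optimum is finite, one also obtains an optimal dual solution supported on constraints returned by the oracle.
\end{theorem}

\begin{theorem}[Balancing Theorem; \citealp{AS}]
Given $p$ vectors in $\{-1,0,1\}^r$, one can find in deterministic polynomial time a vector $\chi\in\{-1,1\}^r$ such that $|\chi\cdot v|\le2\sqrt{r\log_2(2p)}$ for each given vector $v$.
\end{theorem}

We also use hyperplane arrangements. The signs of $n$ affine functions divide $\R^d$ into at most $(2n+1)^d$ cells, which can be listed by solving $(2n)^{O(d)}$ linear programs. If the coefficients are integers, a strict inequality $\ell(x)>0$ can be replaced on $\Z^d$ by $\ell(x)\ge1$.

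The next two lemmas compute approximate integer centerpoints. They follow the approach of \citet{BO}, who also introduced the cutting method in Lemma~\ref{lem:max}. We prove the versions that we need. Put
\[
\kappa=(8d\rho\theta+1)^d,\qquad \alpha=2^{-d}/\kappa .
\]

\begin{lemma}\label{lem:one}
Given a rational polytope $P\subset\R^d$ of encoding length $\varphi$, in time $\psi(d)\varphi^{O(1)}$ one can either report that $P\cap\Z^d=\emptyset$, or find $c\in P\cap\Z^d$ and an integer $n\ge1$ such that:
\begin{enumerate}
\item[(i)] every closed halfspace containing $c$ contains at least $n$ points of $P\cap\Z^d$;
\item[(ii)] $|P\cap\Z^d|\le\kappa n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $P$ lies in a rational hyperplane, parametrize the integer points of that hyperplane, if any, by $\Z^{d-1}$ and recurse. Otherwise apply the Rounding Theorem. The $i$th coordinate in the basis $e_1,\dots,e_d$ ranges on $P$ over an interval of length at most $2\rho\theta/\|e_i\|$.

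If some $\|e_i\|>1/(2d)$, this coordinate takes at most $4d\rho\theta+1$ integer values on $P$. Recurse on the corresponding slices and return the answer with the largest $n$. If no slice has an integer point, report this. Properties (i) and (ii) follow by induction.

Suppose instead that all $\|e_i\|\le1/(2d)$. Rounding the coordinates of $p$ gives an integer point $c$ with $\|c-p\|\le1/4$. Put $N_i=\lfloor1/(2d\|e_i\|)\rfloor\ge1$ and $n=\prod_iN_i$. The points $c+\sum_it_ie_i$, with integers $|t_i|\le N_i$, lie in $P$ and form a set symmetric about $c$. A closed halfspace containing $c$ contains at least half of them, which proves (i). Since $1/\|e_i\|\le4dN_i$, we have $|P\cap\Z^d|\le\prod_i(8d\rho\theta N_i+1)\le\kappa n$.

The recursion has at most $\psi(d)$ nodes. At each level the bit length of the coefficients grows by a factor depending only on $d$. Indeed, the hyperplane used either contains $P$, or has an integer normal in whose direction the full-dimensional polytope $P$ has width at most $4d\rho\theta$. Cramer's rule bounds the normal in both cases, and Euclid's algorithm gives a parametrization of comparable size.
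\end{proof}

\begin{lemma}\label{lem:deep}
Let $C_1,\dots,C_q\subset\R^d$ be rational polytopes with positive integer weights $\omega_i$, each given with encoding length at most $\varphi$. Give $x\in\Z^d$ the weight $\sum_{i:x\in C_i}\omega_i$, and let $W$ be the total weight. In time $\psi(d)q^{O(d)}\varphi^{O(1)}$ one can compute:
\begin{enumerate}
\item[(i)] an \emph{estimate} $\widetilde W$ with $\widetilde W\le W\le\kappa\widetilde W$;
\item[(ii)] if $W>0$, a \emph{deep point}: an integer point $c$ in the convex hull of the points of positive weight, such that every closed halfspace containing $c$ has weight at least $\alpha W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:one} to each $C_i$, discarding those without integer points, to obtain $c_i$ and $n_i$. Give index $i$ the mass $\omega_in_i$. The total mass $\widetilde W$ satisfies (i).

Call a set of indices \emph{heavy} if it has the form $\{i:\ell(c_i)>0\}$ with $\ell$ affine, and has mass greater than $(1-2^{-d})\widetilde W$. The set of all indices is heavy, and any $2^d$ heavy sets share an index. By the Integer Helly Theorem, there is an integer point $c$ that lies in $\conv\{c_i:i\in J\}$ for every heavy $J$. The heavy sets can be read from an arrangement of $q$ hyperplanes in $\R^{d+1}$, and each hull has a description by $\psi(d)q^{O(d)}$ inequalities. So Lemma~\ref{lem:one} finds such a $c$.

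If $\ell(c)\le0$, then $\{i:\ell(c_i)>0\}$ is not heavy. The indices with $\ell(c_i)\le0$ therefore have mass at least $2^{-d}\widetilde W\ge\alpha W$. By Lemma~\ref{lem:one}(i), each contributes at least its mass to the weight of $\{\ell\le0\}$.
\end{proof}

Fix an integer $h=h(d)\ge d+1$ such that $\binom h{d+1}(1-\alpha)^{h-d-1}\le1/2$.

\begin{lemma}\label{lem:hull}
If $c$ is a deep point, then $h$ points drawn independently in proportion to weight contain $c$ in their convex hull with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose that the hull misses $c$, and let $p$ be its point nearest to $c$. By Carath\'eodory's theorem, $p$ lies in the hull of $d+1$ of the sample points, and it is also the nearest point of that smaller hull. These $d+1$ points thus determine the open halfspace $\{x:(p-c)\cdot(x-c)>0\}$. It contains the whole sample. It does not contain $c$, so it has probability at most $1-\alpha$. A union bound over the choice of the $d+1$ positions completes the proof.
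\end{proof}

\begin{lemma}\label{lem:max}
A blockwise concave function with a first-order oracle can be maximized over $A$ in Lenstra time.
\end{lemma}

\begin{proof}
Treat each block separately. Apply Lemma~\ref{lem:one} to the current polytope, query a supergradient $\xi$ at $c$, and add the constraint $\xi\cdot(x-c)>0$. This removes at least a fraction $1/\kappa$ of the remaining integer points, and none of them is better than $c$. After $O(\kappa\log(2|A|))$ rounds no point remains, so the best queried point is optimal.
\end{proof}

\section{Calculating Mixed Equilibria in Zero-Sum Games}\label{s:main}

We first bound the number of actions that the concave player needs. In the continuous setting a single action suffices \citep{BKS}. For integer points the bound comes from the parity argument familiar from the Integer Helly Theorem. Put $\nu=m2^d$.

\begin{lemma}\label{lem:support}
If $F_1,\dots,F_T$ are blockwise concave, then $\max_{\sigma\in\Delta(A)}\min_tF_t(\sigma)$ is attained by a distribution supported on at most $\nu$ points.
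\end{lemma}

\begin{proof}
Among the optimal distributions, choose one that minimizes $\sum\sigma(j,x)\|x\|_2^2$. Suppose that its support contains $(j,x)$ and $(j,x')$ with $x\ne x'$ and $x\equiv x'\pmod2$. The midpoint $c$ of $x$ and $x'$ lies in $A_j$, and the supergradient inequality at $c$ gives $F_t(j,x)+F_t(j,x')\le2F_t(j,c)$ for all $t$. Moving equal small masses from $x$ and $x'$ to $c$ preserves optimality and lowers the chosen objective, a contradiction. So each block contains at most one support point from each parity class.
\end{proof}

The algorithm accesses $Y$ through the following oracle.

\begin{definition}[Subgame oracle]
A \emph{subgame oracle} takes a nonempty list $X\subseteq A$ and returns a distribution $\tau(X)\in\Delta(Y)$. We write
\[
\gamma(X)=\max_{a\in X}u(a,\tau(X))
\]
for its guarantee on $X$. The answer need not be optimal in any sense.
\end{definition}

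Given $X$, let $\xi_a$ be a supergradient of $u(\cdot,\tau(X))$ at each $a\in X$. Define the \emph{exposed set}
\[
Q(X)=\{(j,x')\in A:\ \xi_a\cdot(x'-x)>0\text{ for every }a=(j,x)\in X\text{ in block }j\}.
\]
We scale these inequalities to have integer coefficients. The supergradient inequality gives
\begin{equation}\label{eq:exposed}
u(a,\tau(X))\le\gamma(X)\qquad\text{for all }a\in A\setminus Q(X).
\end{equation}

Our goal is to generate exposed sets that no $\nu$ points can meet simultaneously. We use the parameters
\[
\epsilon=\frac1{4\nu},\qquad \eta=\frac{\epsilon}{\kappa^2m},\qquad b=1+\lfloor2\eta^{-h}\rfloor .
\]
Let $T=2^\Lambda$ be the least power of two exceeding $4\nu\log_2(m(2B+1)^d)$. Let $r$ be the least positive integer satisfying
\begin{equation}\label{eq:r}
r\ge64\nu^2\Lambda^2\log_2\bigl(2m(4rb+1)^d\bigr).
\end{equation}
Then $b\le(2m)^{\psi(d)}$ and $r\le(\nu\Lambda b)^{O(1)}$.

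The algorithm stores lists $\mathcal L_0,\dots,\mathcal L_\Lambda$ of exposed sets, initially empty. A set in $\mathcal L_\ell$ counts with multiplicity $2^\ell$. The lists define weights on $A$ by
\[
D(a)=\sum_\ell2^\ell\,|\{Q\in\mathcal L_\ell:a\in Q\}|,\qquad w(a)=2^{D(a)}.
\]
Within a block, $w$ is constant on each cell of the arrangement formed by the inequalities of the stored sets. After adding the inequalities of $Q(X)$ to this arrangement, Lemma~\ref{lem:deep} applies both to $w$ and to its restriction to $Q(X)$. Summing estimates over the blocks gives an estimate $\widetilde W$ of $w(A)$.

Fix a point $a_0\in A$, found by Lemma~\ref{lem:one}. For $t=1,\dots,T$, perform the following \emph{phase}.
\begin{enumerate}
\item Set $X=\{a_0\}$.
\item Call the subgame oracle on $X$. For each $j$, let $Q^j$ be the part of $Q(X)$ in block $j$, and compute an estimate $\widetilde W^j$ of $w(Q^j)$.
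\item If $\widetilde W^j>\epsilon\widetilde W/(\kappa m)$ for some $j$, add to $X$ a deep point of $w$ restricted to $Q^j$, and return to step~2.
\item Otherwise record $X_t=X$, $\tau_t=\tau(X)$ and $Q_t=Q(X)$. Insert $Q_t$ into $\mathcal L_0$.
\item While some list $\mathcal L_\ell$ has $2r$ members, \emph{halve} it as follows. Arrange its members in pairs $(U_i,U_i')$, $i=1,\dots,r$. Apply the Balancing Theorem to the vectors $(\mathbf1_{U_i}-\mathbf1_{U_i'})_{i\le r}$, evaluated on each cell of the arrangement of these sets in each block. Move $U_i$ to $\mathcal L_{\ell+1}$ if $\chi_i=1$, and move $U_i'$ there otherwise. Discard the other $r$ sets.
\end{enumerate}
Halving preserves total multiplicity. Hence $0\le D\le T$, and only lists with $\ell<\Lambda$ are ever halved.

\begin{lemma}\label{lem:phase}
In every phase, $|X|\le b$ at all times. Just before $Q_t$ is inserted, $w(Q_t)\le\epsilon\,w(A)$.
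\end{lemma}

\begin{proof}
On reaching step~4 we have $w(Q_t)\le\kappa\sum_j\widetilde W^j\le\epsilon\widetilde W\le\epsilon\,w(A)$.

For the first claim, note that $w$ does not change during steps~1--3. Let $c_1,c_2,\dots$ be the points added in step~3, and let $R_i$ be the set $Q^j$ for which $c_i$ was chosen. Then
\[
w(R_i)\ge\widetilde W^j>\frac{\epsilon\widetilde W}{\kappa m}\ge\eta\,w(A).
\]
Draw $h$ independent points of $A$ in proportion to $w$. Let $E_i$ be the event that all of them lie in $R_i$ and their convex hull contains $c_i$. By Lemma~\ref{lem:hull}, $\Pr(E_i)\ge\eta^h/2$.

These events are pairwise disjoint. This is clear if $R_i$ and $R_{i'}$ lie in different blocks. If they lie in the same block and $i<i'$, then $c_i$ belonged to $X$ when $R_{i'}$ was formed. So all points of $R_{i'}$ satisfy a strict linear inequality that $c_i$ violates, and their hull misses $c_i$. It follows that at most $2\eta^{-h}$ points are added.
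\end{proof}

\begin{lemma}\label{lem:escape}
For every $H\subseteq A$ with $|H|\le\nu$, there is a phase $t$ such that $Q_t\cap H=\emptyset$.
\end{lemma}

\begin{proof}
We first bound the effect of halving. By Lemma~\ref{lem:phase}, each stored set is defined by at most $b$ inequalities, so step~5 balances at most $m(4rb+1)^d$ vectors. Halving $\mathcal L_\ell$ changes $D(a)$ by $2^\ell\chi\cdot v$, where $v$ is the vector of the cell containing $a$. By \eqref{eq:r}, the absolute value of this change is at most $2^\ell r/(4\nu\Lambda)$.

Each halving of $\mathcal L_\ell$ moves multiplicity $2r2^\ell$ to the next list. So this list is halved at most $T/(2r2^\ell)$ times. Summing over $\ell<\Lambda$, the error bounds of all halvings total at most $T/(8\nu)$.

The total weight is initially $|A|$. Each insertion multiplies it by at most $1+\epsilon\le2^{1/(2\nu)}$, by Lemma~\ref{lem:phase}. Allowing for the halvings, the final total weight satisfies
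\[
w(A)\le|A|\,2^{T/(2\nu)+T/(8\nu)}=|A|\,2^{5T/(8\nu)}.
\]
If every $Q_t$ met $H$, some $a\in H$ would lie in at least $T/\nu$ of these sets. Its final weight would be at least $2^{T/\nu-T/(8\nu)}=2^{7T/(8\nu)}$. This gives $2^{T/(4\nu)}\le|A|\le m(2B+1)^d$, contrary to the choice of $T$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Subgame Reduction Theorem]\label{thm:main}
There is an algorithm that, given
\begin{enumerate}
\item[\rm(I$_1$)] a block set $A$ with $m$ blocks in dimension $d$,
\item[\rm(I$_2$)] a first-order oracle for a function $u:A\times Y\to\Z$ that is blockwise concave in its first argument, and
\item[\rm(I$_3$)] a subgame oracle,
\end{enumerate}
outputs
\begin{enumerate}
\item[\rm(O$_1$)] sets $X_1,\dots,X_T\subseteq A$ and a convex combination $\tau$ of $\tau(X_1),\dots,\tau(X_T)$ such that
\[
\max_{a\in A}u(a,\tau)\le\max_t\gamma(X_t).
\]
\end{enumerate}
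It calls the subgame oracle only on sets of at most $b\le(2m)^{\psi(d)}$ points. It runs in Lenstra time, where $\varphi$ also bounds the length of the answers to these calls.
\end{theorem}

\begin{proof}
Run the $T$ phases and put $F_t=u(\cdot,\tau_t)$. Consider the linear program
\begin{equation}\label{eq:final}
\min\Bigl\{v:\ \sum_t\lambda_tF_t(a)\le v\text{ for all }a\in A,\quad \lambda\ge0,\quad\sum_t\lambda_t=1\Bigr\}.
\end{equation}
By the minimax theorem its optimum is $\max_\sigma\min_tF_t(\sigma)$. Lemma~\ref{lem:support} gives a maximizer $\sigma$ whose support $H$ has at most $\nu$ points. By Lemma~\ref{lem:escape}, some $Q_t$ misses $H$, and then \eqref{eq:exposed} gives $F_t(\sigma)\le\gamma(X_t)$. Thus the optimum of \eqref{eq:final} is at most $\max_t\gamma(X_t)$.

The program has $T+1$ variables. Separating its constraints amounts to maximizing a blockwise concave function, which Lemma~\ref{lem:max} does. The Separation Theorem yields an optimal $\lambda$, and we output $\tau=\sum_t\lambda_t\tau_t$.

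It remains to bound the time spent in the phases. There are $T\le\psi(d)m\varphi^{O(1)}$ phases, each with at most $b$ iterations. All query points lie in $[-B,B]^d$, all inequalities have length $\varphi^{O(1)}$, and all weights have at most $T+1$ bits. Each arrangement has at most
\[
n=(2r(\Lambda+1)+1)\,b\le(2m)^{\psi(d)}\Lambda^{O(1)}
\]
hyperplanes. The inequalities of $P_j$ are not added to the arrangement; they are only intersected with its cells. By Lemma~\ref{lem:deep}, an iteration or a halving therefore costs $\psi(d)n^{O(d^2)}(T\varphi)^{O(1)}$ steps. Finally, $z\le2^z$ implies $\Lambda^k\le k^k2^\Lambda=k^kT$ for every $k\ge1$. The factor $\Lambda^{O(d^2)}$ is thus at most $\psi(d)T$, and the whole algorithm runs in Lenstra time.
\end{proof}

A \emph{best-response oracle} takes $\sigma\in\Delta(A)$ and returns a minimizer of $u(\sigma,y)$ over $y\in Y$.

\begin{corollary}\label{cor:zero}
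Given \emph{(I$_1$)}, \emph{(I$_2$)} and a best-response oracle, the exact value of the zero-sum game $u$ and optimal mixed strategies of both players can be computed in Lenstra time. The best-response oracle is called only on distributions supported on at most $b$ points.
\end{corollary}

\begin{proof}
For $X\subseteq A$, let
\[
\val(X)=\max\{v:\sigma\in\Delta(X),\ u(\sigma,y)\ge v\text{ for all }y\in Y\}.
\]
The best-response oracle separates the constraints of this linear program. The Separation Theorem gives an optimal $\sigma(X)$ and a dual solution $\tau(X)$ with $\gamma(X)=\val(X)$, in time polynomial in $|X|$ and $\varphi$. Use this as the subgame oracle in Theorem~\ref{thm:main}. Its output satisfies
\[
\val\le\max_{a\in A}u(a,\tau)\le\max_t\val(X_t)\le\val .
\]
Hence $\tau$ is optimal, and so is $\sigma(X_t)$ for any $t$ maximizing $\val(X_t)$.
\end{proof}

\begin{corollary}[Integer saddle-point problems]\label{cor:saddle}
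Consider a zero-sum integer programming game whose payoff $u(x,y)$ is concave in $x\in S_1$ and convex in $y\in S_2$, with first-order oracles for both arguments. An exact mixed Nash equilibrium can be computed in deterministic time $\psi(d_1+d_2)\varphi^{O(1)}$.
\end{corollary}

\begin{proof}
Take $m=1$ in Corollary~\ref{cor:zero}, and compute best responses by applying Lemma~\ref{lem:max} to $-u(\sigma,\cdot)$.
\end{proof}

\begin{corollary}\label{cor:dplc}
Consider a zero-sum game on $S_1\times Y$ in which $d_1$ is fixed and the maximizer has the separated DPLC payoff
\[
u(x,y)=\max_{k\in K}f_k(x)-\max_{l\in L}g_l(x,y).
\]
An exact mixed Nash equilibrium can be computed in polynomial time in each of the following cases:
\begin{enumerate}
\item[(i)] $Y$ is the set of integer points of a polytope of fixed dimension, while $|K|$ and $|L|$ are arbitrary;
\item[(ii)] $|K|$ is fixed, and $Y$ is a set of integer vectors of any dimension and polynomial length over which linear functions can be optimized in polynomial time.
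\end{enumerate}
\end{corollary}

\begin{proof}
Take $A=K\times S_1$, with the blockwise concave payoff $\hat u((k,x),y)=f_k(x)-\max_lg_l(x,y)$. We have $\hat u((k,x),y)\le u(x,y)$, and $\max_k\hat u((k,x),\tau)=u(x,\tau)$ for every $\tau$. So the two games have the same value, and optimal strategies for $\hat u$ project to optimal strategies for $u$.

A best response to $\sigma$ maximizes $\sum_{(k,x)}\sigma(k,x)\max_lg_l(x,y)$ over $Y$. In case (i), this function is affine on each of the polynomially many cells of the arrangement of the functions $g_l(x,\cdot)-g_{l'}(x,\cdot)$, with $x$ occurring in the support of $\sigma$. Apply Lemma~\ref{lem:max} on each cell. In case (ii), $b$ is a constant. Choose one index $l$ for each support point and optimize the resulting linear function over $Y$. Take the best of these at most $|L|^b$ solutions.
\end{proof}

\begin{remark}
Case (ii) includes opponents who choose a path, a matching or a spanning tree. The opponent's payoff need not be concave in either case. Only one player is restricted.
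\end{remark}

\begin{remark}
The dependence on $d$ cannot be polynomial unless $\mathrm P=\mathrm{NP}$, since $|Y|=1$ includes integer programming. Our function $\psi$ is very large, and we have not tried to optimize it.
\end{remark}

\section{Related computations}\label{s:related}

Because the subgame oracle is arbitrary, Theorem~\ref{thm:main} also applies beyond two-player zero-sum games.

\subsection{Mixed threat point}

The \emph{correlated minmax value} of player $i$ is
\[
\min_{\tau\in\Delta(S_{-i})}\max_{x\in S_i}u_i(x,\tau),\qquad S_{-i}=\prod_{j\ne i}S_j .
\]
For two players these values form the mixed threat point, which determines the individually rational payoffs of the repeated game.

\begin{theorem}
For integer programming games of fixed total dimension with separated DPLC payoffs, all correlated minmax values, and distributions attaining them, can be computed exactly in polynomial time.
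\end{theorem}

\begin{proof}
For each $i$, apply Corollary~\ref{cor:dplc}(i) with $Y=S_{-i}$.
\end{proof}

\subsection{Coarse correlated equilibria and the price of anarchy}

A distribution $\mu\in\Delta(S)$ is a \emph{coarse correlated equilibrium} (CCE) if
\[
\sum_s\mu(s)\bigl(u_i(x,s_{-i})-u_i(s)\bigr)\le0\qquad\text{for all }i\text{ and all }x\in S_i.
\]
Every mixed Nash equilibrium is a CCE, so one always exists.

\begin{theorem}\label{thm:cce}
For integer programming games of fixed total dimension with separated DPLC payoffs, an exact CCE maximizing the expectation of a given linear combination $\omega$ of DPLC functions can be computed in polynomial time. In particular, this gives the best and worst social welfare over all CCE, and hence the corresponding prices of stability and anarchy.
\end{theorem}

\begin{proof}
Take $Y=S$, and take one block $S_i$ for each pair $(i,k)$ with $k\in K_i$. Define
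\[
R((i,k,x),s)=f_{ik}(x)-\max_{l\in L_i}g_{il}(x,s_{-i})-u_i(s).
\]
This function is blockwise concave, and $\mu$ is a CCE exactly when $R(a,\mu)\le0$ for all $a\in A$. Let $\omega^*$ be the optimum over all CCE.

Given $X$, the subgame oracle returns an optimal solution of
\[
\max\{\omega(\mu):\mu\in\Delta(S),\ R(a,\mu)\le0\text{ for all }a\in X\}.
\]
This program is feasible, and its optimum is at least $\omega^*$. Its dual has $|X|+1$ variables. Separation for the dual amounts to maximizing a linear combination of polynomially many DPLC functions over $S$. In fixed dimension this is done cell by cell, as in Corollary~\ref{cor:dplc}(i). So the Separation Theorem implements the oracle in polynomial time.

Every answer satisfies $\gamma(X)\le0$ and $\omega(\tau(X))\ge\omega^*$. The convex combination returned by Theorem~\ref{thm:main} is therefore a CCE with objective value at least $\omega^*$.
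\end{proof}

\subsection{Many players}

In a \emph{concave polymatrix} integer programming game, $u_i(s)=\sum_{j\ne i}u_{ij}(s_i,s_j)$. Each $u_{ij}$ is integer valued and concave in $s_i$, with values and supergradients computable in polynomial time. The game is \emph{zero-sum} if $\sum_iu_i(s)=0$ for all $s$.

\begin{theorem}\label{thm:many}
Fix $d$. For concave polymatrix games with any number $n$ of players and all $d_i\le d$, an exact CCE can be computed in polynomial time. If the game is zero-sum, an exact mixed Nash equilibrium can be computed in polynomial time.
\end{theorem}

\begin{proof}
Take $Y=S$, one block per player, and $R((i,x),s)=u_i(x,s_{-i})-u_i(s)$. Given $X$, restrict each player to the actions that occur in that player's block of $X$, or to one arbitrary action if there are none. This is an explicitly given polymatrix game of polynomial size. For such games, an exact correlated equilibrium with polynomial support can be computed in polynomial time \citep{PR,JLB}. It is in particular a CCE of the restricted game, so $\gamma(X)\le0$. Theorem~\ref{thm:main} now gives a CCE $\mu$ of the full game.

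For zero-sum games we use the argument of \citet{CCDP}. Let $p_i$ be the marginals of $\mu$, and put $\beta_i=\max_xu_i(x,p_{-i})$. By the polymatrix form, the CCE inequalities say that $\beta_i\le u_i(\mu)$. Thus $\sum_i\beta_i\le0=\sum_iu_i(p)$. Since $\beta_i\ge u_i(p)$ for each $i$, equality holds for each $i$, and $p$ is a Nash equilibrium.
\end{proof}

\section{Games with two convex pieces}\label{s:hard}

Corollary~\ref{cor:dplc} allows any number of convex pieces that depend only on the player's own action. We now show that a single term $|x-y_1|$, which involves both players, can make the game intractable.

We reduce from a problem about translation-invariant rules. As in \citet{PT}, averaging plays the role of conjunction. As in \citet{GI}, the input of a fixed machine is encoded by a length.

\begin{definition}[Rule system]
A \emph{rule system} has states $0,\dots,N$ and rules $i=1,\dots,q$. Rule $i$ consists of a nonempty interval $I_i$ of states and three integer shifts $\delta_{i1},\delta_{i2},\delta_{i3}$. It \emph{applies} at each $s\in I_i$, and its \emph{targets} $s+\delta_{ij}$ are required to be states. All numbers are given in binary. A nonempty set $C$ of states is \emph{closed} if every $s\in C$ has an applicable rule whose three targets lie in $C$.
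\end{definition}

\begin{lemma}\label{lem:rules}
There is an absolute constant $q_0$ such that deciding the existence of a closed set is EXP-hard for systems with at most $q_0$ rules.
\end{lemma}

\begin{proof}
Fix an EXP-complete language. Represent a word $z$ by the integer $a$ whose binary expansion is $1z$. There is a fixed one-tape machine that, on the unary input $1^a$, decides membership of $z$ within $t=2^{p(|z|)}\ge a$ steps, for a polynomial $p$. We may assume that the input occupies cells $1,\dots,a$, and that the head starts in cell $1$ and never moves to its left. We may also assume that the machine ends by writing a blank in cell $1$ and remaining there in an accepting or rejecting state.

Let $\Gamma$ be the finite set of cell contents, including the state when the head is present. Let $\pi:\Gamma^3\to\Gamma$ be the local update rule, and let $\mathrm{acc}\in\Gamma$ be the content of cell $1$ after acceptance. Put $M=t+3$ and $n^*=tM+1$. For $0\le j<M$, let $c(iM+j)$ be the content of cell $j$ at time $i$. Cells $0$ and $M-1$ stay blank through time $t$, so
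\[
c(n)=\pi\bigl(c(n-M-1),\,c(n-M),\,c(n-M+1)\bigr)\qquad(M<n\le n^*).
\]
On $0\le n\le M$, the sequence $c$ is constant on each of the intervals $\{0\}$, $\{1\}$, $[2,a]$ and $[a+1,M]$. The machine accepts exactly when $c(n^*)=\mathrm{acc}$.

The states are a root, numbered $0$, and the pairs $(\beta,n)\in\Gamma\times\{0,\dots,n^*\}$. For each $\beta$ the pairs are numbered consecutively in $n$. We use the following rules. A single target is listed three times, and empty intervals are omitted.
\begin{enumerate}
\item For each $(\beta_1,\beta_2,\beta_3)\in\Gamma^3$, one rule leads from $(\pi(\beta_1,\beta_2,\beta_3),n)$, for $M<n\le n^*$, to $(\beta_1,n-M-1)$, $(\beta_2,n-M)$ and $(\beta_3,n-M+1)$.
\item For each of the four initial intervals $[n_1,n_2]$, with content $\beta$, one rule leads from $(\beta,n_1)$ to the root. Another leads from $(\beta,n)$ to $(\beta,n-1)$ for $n_1<n\le n_2$.
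\item One rule leads from the root to $(\mathrm{acc},n^*)$.
\end{enumerate}
There are at most $|\Gamma|^3+9$ rules, each with fixed shifts, and the system can be written down in polynomial time.

If the machine accepts, the root together with all pairs $(c(n),n)$ is closed. Conversely, let $C$ be closed. By induction on $n$, every $(\beta,n)\in C$ has $\beta=c(n)$. Following rules inside $C$ decreases $n$ until the root is reached, so $C$ contains the root. It therefore contains $(\mathrm{acc},n^*)$, and the machine accepts.
\end{proof}

\begin{lemma}\label{lem:potential}
A rule system has no closed set if and only if there is a function $V:\{0,\dots,N\}\to\R$ such that
\begin{equation}\label{eq:strict}
3V(s)>\sum_{j=1}^3V(s+\delta_{ij})\qquad\text{for all }i\text{ and all }s\in I_i.
\end{equation}
\end{lemma}

\begin{proof}
If $C$ is closed, then \eqref{eq:strict} fails at a minimizer of $V$ on $C$.

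Suppose that no closed set exists. Starting from the set of all states, we can repeatedly delete a state at which every applicable rule has a target that was already deleted. Give the $k$th deleted state the value $-4^{-k}$. All values are negative, and each rule at this state has a target of value at most $-4\cdot4^{-k}$. This proves \eqref{eq:strict}.
\end{proof}

\begin{theorem}\label{thm:hard}
There is an absolute constant $C$ with the following property. For zero-sum integer programming games in which the maximizer has payoff $\max_{k\in K}f_k-\max_{l\in L}g_l$, deciding whether the value is positive is EXP-complete in each of these classes:
\begin{enumerate}
\item[(i)] $d_1=1$, $d_2=3$, $|K|=2$ and $|L|\le C$;
\item[(ii)] $d_1=d_2=1$ and $|K|,|L|\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Writing out the minimax linear program shows membership in EXP. For hardness, take a rule system as in Lemma~\ref{lem:rules}. First consider the game in which the maximizer chooses $x\in\{0,\dots,N\}$ and the minimizer chooses a pair $(i,s)$ with $s\in I_i$. Put $\omega(x,s)=(N+1)|x-s|-s^2+Ns$, and let the payoff be
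\[
F_i(x,s)=3\omega(x,s)-\sum_{j=1}^3\omega(x,s+\delta_{ij}).
\]
The terms in $s^2$ cancel, so $F_i(x,s)=3(N+1)|x-s|-G_i(x,s)$, where
\[
G_i(x,s)=(N+1)\sum_j|x-s-\delta_{ij}|-\sum_j\bigl(2\delta_{ij}s+\delta_{ij}^2-N\delta_{ij}\bigr).
\]
Each $G_i$ is a maximum of eight affine functions with integer coefficients.

A mixed strategy $\sigma$ earns a positive payoff against every pair exactly when $V_\sigma(s)=\sum_x\sigma(x)\omega(x,s)$ satisfies \eqref{eq:strict}. So a positive value implies that there is no closed set.

Conversely, let $V$ satisfy \eqref{eq:strict}. For the uniform distribution $\sigma_0$, the function $V_{\sigma_0}$ is constant, because
\[
\sum_{x=0}^N|x-s|=s^2-Ns+N(N+1)/2\qquad(0\le s\le N).
\]
Put $V'(x)=V(x+1)-V(x)$ for $0\le x<N$, and $V'(-1)=V'(N)=0$. Let $e(x)=(V'(x)-V'(x-1))/2$. Then $\sum_xe(x)=0$. The function $s\mapsto\sum_xe(x)|x-s|$ has successive differences $2\sum_{x\le s}e(x)=V'(s)$, so it equals $V$ up to a constant. For small $\zeta>0$, the vector $\sigma=\sigma_0+\zeta e$ is a distribution, and $V_\sigma$ equals $\zeta(N+1)V$ up to a constant. Hence $V_\sigma$ satisfies \eqref{eq:strict}, and the value is positive.

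By Lemma~\ref{lem:potential}, the value is positive exactly when there is no closed set. Since EXP is closed under complement, it remains to realize this game in the two stated forms.

(i) Let the minimizer's polytope be $P_2=\conv\{(s,i,i^2):1\le i\le q,\ s\in I_i\}$. It has at most $2q_0$ vertices, so an inequality description is easy to compute. The affine function $\ell_i(y)=y_3-2iy_2+i^2$ is nonnegative on $P_2$ and vanishes exactly on the segment belonging to rule $i$. At all other integer points of $P_2$ it is at least $1$. Choose an integer $M$ of polynomial length exceeding $2|G_i(x,s)|$ for all $i$ and all $0\le x,s\le N$. Define
\[
u(x,y)=3(N+1)|x-y_1|-\max_i\bigl(G_i(x,y_1)-M\ell_i(y)\bigr).
\]
On segment $i$ this equals $F_i(x,y_1)$. At an integer point on none of the segments it is positive for every $x$. Thus the new game has positive value exactly when the old one does. Here $|K|=2$ and $|L|\le8q_0$.

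(ii) Translate the intervals to consecutive disjoint intervals $J_i=I_i+t_i$, and let the minimizer choose an integer $y$ in their union. For a sufficiently large $M$ of polynomial length, the function
\[
u(x,y)=\max_i\bigl(F_i(x,y-t_i)-M\operatorname{dist}(y,J_i)\bigr)
\]
equals $F_i(x,y-t_i)$ for $y\in J_i$. Each expression inside the maximum has the form $U_i-U_i'$, where $U_i$ and $U_i'$ are maxima of boundedly many affine functions. The identity
\[
\max_i(U_i-U_i')=\max_i\Bigl(U_i+\sum_{j\ne i}U_j'\Bigr)-\sum_jU_j'
\]
gives a DPLC representation with a bounded number of pieces.
\end{proof}

\begin{remark}
Since $\mathrm P\ne\mathrm{EXP}$, no polynomial-time algorithm decides the sign of the value of these games, and no unproved assumption is involved. Both players have a bounded number of convex pieces, so the results of \citet{KRQ} count the pure equilibria of the same games in polynomial time. Every CCE of a two-player zero-sum game pays the maximizer its value, so the separation hypothesis in Theorem~\ref{thm:cce} cannot be dropped either.
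\end{remark}

\begin{remark}
The positive values in this reduction may be doubly exponentially small. Theorem~\ref{thm:hard} concerns exact solution, and it does not establish hardness of computing polynomially many bits of the value.
\end{remark}

\section{Conclusions and directions for further research}

Lenstra's theorem extends to mixed strategies as soon as one player of a zero-sum game has a concave payoff in few integer variables. For DPLC payoffs in fixed dimension, the number of convex pieces gives a dichotomy: one piece leads to polynomial time, and two lead to EXP-completeness.

Several questions remain. Our dependence on $d$ is far larger than that of the best integer programming algorithms, and it would be interesting to know whether the two can be matched. For general-sum games we obtain coarse correlated equilibria, but neither correlated nor Nash equilibria. It is also natural to allow the concave player an unbounded number of continuous variables in addition to the $d$ integer ones.

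\small
\begin{thebibliography}{99}

\bibitem[Ahmadinejad et~al.(2019)]{Blotto}
A.~Ahmadinejad, S.~Dehghani, M.~Hajiaghayi, B.~Lucier, H.~Mahini, S.~Seddighin. From duels to battlefields: computing equilibria of Blotto and other games. \emph{Math. Oper. Res.} 44, 2019.

\bibitem[Alon et~al.(1992)]{ABFK}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, D.~Kleitman. Point selections and weak $\varepsilon$-nets for convex hulls. \emph{Combin. Probab. Comput.} 1, 1992.

\bibitem[Alon et~al.(2002)]{AKMM}
N.~Alon, G.~Kalai, J.~Matou\v sek, R.~Meshulam. Transversal numbers for hypergraphs arising in geometry. \emph{Adv. Appl. Math.} 29, 2002.

\bibitem[Alon and Spencer(2016)]{AS}
N.~Alon, J.~Spencer. \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.

\bibitem[Bagchi et~al.(2007)]{BCEG}
A.~Bagchi, A.~Chaudhary, D.~Eppstein, M.~Goodrich. Deterministic sampling and range counting in geometric data streams. \emph{ACM Trans. Algorithms} 3, 2007.

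\bibitem[B\'ar\'any and Matou\v sek(2003)]{BM}
I.~B\'ar\'any, J.~Matou\v sek. A fractional Helly theorem for convex lattice sets. \emph{Adv. Math.} 174, 2003.

\bibitem[Basu and Oertel(2017)]{BO}
A.~Basu, T.~Oertel. Centerpoints: a link between optimization and convex geometry. \emph{SIAM J. Optim.} 27, 2017.

\bibitem[Bohnenblust et~al.(1950)]{BKS}
H.~Bohnenblust, S.~Karlin, L.~Shapley. Games with continuous, convex pay-off. In \emph{Contributions to the Theory of Games I}. Princeton University Press, 1950.

\bibitem[Br\"onnimann and Goodrich(1995)]{BG}
H.~Br\"onnimann, M.~Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.} 14, 1995.

\bibitem[Cai et~al.(2016)]{CCDP}
Y.~Cai, O.~Candogan, C.~Daskalakis, C.~Papadimitriou. Zero-sum polymatrix games: a generalization of minmax. \emph{Math. Oper. Res.} 41, 2016.

\bibitem[Carvalho et~al.(2022)]{CLP}
M.~Carvalho, A.~Lodi, J.~P.~Pedroso. Computing equilibria for integer programming games. \emph{European J. Oper. Res.} 303, 2022.

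\bibitem[Carvalho et~al.(2023)]{CDLS}
M.~Carvalho, G.~Dragotto, A.~Lodi, S.~Sankaranarayanan. Integer programming games: a gentle computational overview. \emph{INFORMS TutORials in Operations Research}, 2023.

\bibitem[Clarkson(1995)]{Clarkson}
K.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.

\bibitem[Delage and Saif(2022)]{DS}
E.~Delage, A.~Saif. The value of randomized solutions in mixed-integer distributionally robust optimization problems. \emph{INFORMS J. Comput.} 34, 2022.

\bibitem[Doignon(1973)]{Doignon}
J.-P.~Doignon. Convexity in cristallographical lattices. \emph{J. Geom.} 3, 1973.

\bibitem[Farina and Pipis(2024)]{FP}
G.~Farina, C.~Pipis. Polynomial-time computation of exact $\Phi$-equilibria in polyhedral games. arXiv:2402.16316, 2024.

\bibitem[Feigenbaum et~al.(1995)]{FKS}
J.~Feigenbaum, D.~Koller, P.~Shor. A game-theoretic classification of interactive complexity classes. \emph{Proc. Structure in Complexity Theory}, 1995.

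\bibitem[Gottesman and Irani(2009)]{GI}
D.~Gottesman, S.~Irani. The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems. \emph{Proc. FOCS}, 2009.

\bibitem[Gr\"otschel et~al.(1988)]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Hazan and Koren(2016)]{HK}
E.~Hazan, T.~Koren. The computational power of optimization in online learning. \emph{Proc. STOC}, 2016.

\bibitem[Hellerstein et~al.(2019)]{HLP}
L.~Hellerstein, T.~Lidbetter, D.~Pirutinsky. Solving zero-sum games using best-response oracles with applications to search games. \emph{Oper. Res.} 67, 2019.

\bibitem[Jiang and Leyton-Brown(2015)]{JLB}
A.~X.~Jiang, K.~Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. \emph{Games Econom. Behav.} 91, 2015.

\bibitem[K\"oppe et~al.(2011)]{KRQ}
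M.~K\"oppe, C.~T.~Ryan, M.~Queyranne. Rational generating functions and integer programming games. \emph{Oper. Res.} 59, 2011. arXiv:0809.0689.

\bibitem[Lenstra et~al.(1982)]{LLL}
A.~K.~Lenstra, H.~W.~Lenstra, L.~Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 1982.

\bibitem[Lenstra(1983)]{Lenstra}
H.~W.~Lenstra. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem[Matou\v sek(1995)]{Matousek}
J.~Matou\v sek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. System Sci.} 50, 1995.

\bibitem[Papadimitriou and Roughgarden(2008)]{PR}
C.~Papadimitriou, T.~Roughgarden. Computing correlated equilibria in multi-player games. \emph{J. ACM} 55, 2008.

\bibitem[Papadimitriou and Tsitsiklis(1987)]{PT}
C.~Papadimitriou, J.~Tsitsiklis. The complexity of Markov decision processes. \emph{Math. Oper. Res.} 12, 1987.

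\end{thebibliography}
\end{document}
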